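\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\Aa}{\mathfrak a}
\newcommand{\Cc}{\overline{\mathfrak a}^+}
\newcommand{\vd}{\vec d}
\newcommand{\vL}{\vec L}
\newcommand{\Sigmat}{\widetilde\Sigma}
\newcommand{\Hit}{\Xi_{\mathrm{Hit}}}
\newcommand{\HitWL}{\Xi_{\mathrm{Hit}}^{\mathrm{WL}}}
\newcommand{\Cone}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\rightsquigarrow}
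\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hitchin length functions and metrics on the surface]{Hitchin length functions that come from no metric on the surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the points of the Weyl chamber length compactification of the $\PSL(n,\R)$ Hitchin component are length functions of geometric structures on the surface. For $n\geq 6$ and genus at least $14$ we show that they need not be. On an open set meeting the boundary, the length function is not that of any Weyl chamber valued length metric on the surface, even up to a factor $1+\eps$. In particular these boundary points are not length functions of mixed structures, and no equivariant surface in a Euclidean building computes them. The obstruction comes from the incidences of a complete quadrilateral.
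\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus $g\geq2$, and write $\Gamma$ for its fundamental group and $\Sigmat$ for its universal cover. A representation $\rho\colon\Gamma\to\PSL(n,\R)$ has a \emph{Weyl chamber length function} $\vL_\rho\colon\Gamma\to\Cc$, which lists the logarithms of the moduli of the eigenvalues of $\rho(\gamma)$ in decreasing order. The closure of the Hitchin component $\Hit=\Hit(\Gamma,\PSL(n,\R))$ among homothety classes of such functions is Parreau's \emph{Weyl chamber length compactification} $\HitWL$. Its boundary points are length functions of actions of $\Gamma$ on Euclidean buildings \cite{Pa12}.

For $n=2$ this is Thurston's compactification. Each of its points is obtained by measuring closed curves on $\Sigma$ itself, with a hyperbolic metric or with a measured lamination. Burger, Iozzi, Parreau and Pozzetti \cite{BIPP} raised the problem of doing the same in higher rank: one would like to read boundary points as geometric structures on $\Sigma$, and to find these structures inside the buildings. They solved it for maximal representations in $\PSL(2,\R)\times\PSL(2,\R)$. There every boundary point is the length function of a vector valued version of the mixed structures of \cite{DLR}, whose dual space embeds in every product of two trees with that length function.

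Several results point to a similar picture for Hitchin components. When $n=3$, Parreau \cite{Pa15} described an open cone of degenerations for surfaces with boundary by complexes made of flat surfaces and trees. Loftin--Tamburelli--Wolf \cite{LTW} and Reid \cite{Re23} showed that limits along rays of cubic differentials are computed by flat Finsler metrics on $\Sigma$; see also \cite{PS}. Martone--Ouyang--Tamburelli \cite{MOT} proposed a notion of mixed structure for an arbitrary Weyl chamber. For every $n$ and every fundamental weight $\omega_k$, the function $(\omega_k+\omega_{n-k})\circ\vL_\rho$ is the intersection function of a geodesic current \cite{MZ}, and this persists at the boundary \cite{BIPP19}.

\medskip

In this paper we show that the picture fails for $n\geq6$. So that the statement does not depend on a particular definition of mixed structure, we keep only the way such structures measure curves. A \emph{$\Cc$-length metric} on $\Sigma$ is a $\Gamma$-invariant $\Cc$-valued pseudometric $\vd$ on $\Sigmat$ whose components $d_k=\omega_k\circ\vd$ are length pseudometrics (Definition~\ref{def-length}). We require no regularity and no local model, and different components may have different geodesics. The length function $\vL_{\vd}$ is obtained, as in \cite{BIPP}, by minimizing each component separately. Inequalities between vectors of $\Cc$ are meant for each fundamental weight.

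\begin{Theorem}\label{thm-main}
Let $n\geq6$ and $g\geq14$. There are $\eps>0$ and an open subset $\mathcal U\subset\HitWL$ meeting the boundary with the following property. If $\vL$ represents a point of $\mathcal U$, then no $\Cc$-length metric $\vd$ on $\Sigma$ satisfies
\[
\vL\leq\vL_{\vd}\leq(1+\eps)\vL .
\]
\end{Theorem}

Thus a non-empty open part of the boundary cannot be described by flat structures, spectral covers, vector valued measured laminations, or any mixture of these (Example~\ref{ex-paths}). The set $\mathcal U$ also contains Hitchin representations. Their eigenvalues are not the marked length spectrum of any $\Cc$-valued Finsler metric on $\Sigma$, whereas for $n=3$ such a metric always exists (Example~\ref{ex-three}).

\medskip

Since Theorem~\ref{thm-main} concerns the length function alone, it applies at once to all actions having that length function.

\begin{Corollary}\label{cor-main}
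Let $n,g,\eps,\mathcal U$ be as above, and let $X$ be the symmetric space of $\PSL(n,\R)$ or any Euclidean building of type $A_{n-1}$. Suppose that $\Gamma$ acts on $X$ preserving the $\Cc$-valued distance, with a length function $\vL$ representing a point of $\mathcal U$. Let $f\colon\Sigmat\to X$ be a continuous equivariant map such that any two points of $\Sigmat$ are joined by a path with rectifiable image. Then there are $\gamma\in\Gamma$ and $k$ such that every path from a point $p$ to $\gamma p$ has image of $\omega_k$-length greater than $(1+\eps)\,\omega_k(\vL(\gamma))$.
\end{Corollary}

So neither the geometric interpretation nor the embedding theorem of \cite{BIPP} extends to all Hitchin components. We leave open the cases $n=4,5$ and $g<14$. We have not tried to optimize the bound on the genus.

\medskip

The proof has two independent parts. The first is a planar obstruction. The six vertices of a complete quadrilateral define six linear forms on the plane, hence a plane in the model flat. We move twelve points of this plane slightly off it, and show that no length metric on a disc realizes their mutual distances. The reason is that a geodesic along which two consecutive eigenvalues agree is forced to be geodesic for several weights at once. This determines the order in which one geodesic meets six others, and the resulting order is cyclic. The second part constructs a degeneration of Hitchin representations in which a handle of $\Sigma$ is pinched, and twelve lifts of that handle have the prescribed mutual distances.

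The closest earlier work in arbitrary rank is that of Reid \cite{Re25}. He associates to a discrete boundary current for the weight $\omega_1$ a dual complex of dimension at most $n-1$, and asks for a version that records all eigenvalues. By Theorem~\ref{thm-main}, such a version cannot in general be a length metric on the surface. Our twelve points are modelled on Le's positive configurations of points in buildings \cite{Le}. The obstruction was suggested by the pairs of pseudoline arrangements that cannot be connected by flipping only the triangles on which they differ \cite{FW,BFRR}. We use no result from these papers.

\textbf{Structure of the paper:}
We define $\Cc$-length metrics in \S\ref{s-metrics}, and collect in \S\ref{s-hitchin} what we need about Hitchin representations. The planar obstruction (Proposition~\ref{prop-obstruction}) is proved in \S\ref{s-obstruction}, and the degeneration is constructed in \S\ref{s-degeneration}. In \S\ref{s-proof} we combine the two to prove Theorem~\ref{thm-main} and Corollary~\ref{cor-main}.

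\section{Weyl chamber valued length metrics}\label{s-metrics}

\subsection{The Weyl chamber and vector valued pseudometrics}
Let $\Aa=\{x\in\R^n:\sum_r x_r=0\}$. The open Weyl chamber $\Aa^+$ is given by $x_1>\dots>x_n$, and $\Cc$ is its closure. For $x\in\Aa$, $S\subset\{1,\dots,n\}$ and $0\leq k\leq n$ we set
\[
x_S:=\sum_{r\in S}x_r,\qquad \omega_k(x):=\max_{|S|=k}x_S .
\]
The map $x\mapsto(\omega_k(x))_k$ identifies $\Cc$ with the set of concave sequences vanishing at $k=0$ and $k=n$. For $x,y\in\Cc$ we write $x\leq y$ if $\omega_k(x)\leq\omega_k(y)$ for all $k$. If $\vL$ takes values in $\Cc$, we write $L_k:=\omega_k\circ\vL$.

A \emph{$\Cc$-valued pseudometric} on a set $Y$ is a map $\vd\colon Y\times Y\to\Cc$ whose components $d_k:=\omega_k\circ\vd$ vanish on the diagonal, satisfy the triangle inequality, and are related by $d_k(q,p)=d_{n-k}(p,q)$. Concavity in $k$ gives
\begin{equation}\label{eq-compare}
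0\leq d_k(p,q)\leq k\,d_1(p,q),\qquad d_k(q,p)\leq n\,d_1(p,q).
\end{equation}
For subsets $T,T'\subset Y$, we denote by $d_k(T,T')$ the infimum of $d_k$ on $T\times T'$.

\subsection{Length metrics on a surface}
We use an auxiliary hyperbolic structure to identify $\Sigmat$ with the hyperbolic plane $\HH$. All paths are continuous for the usual topology of $\HH$.

\begin{Definition}\label{def-length}
Let $\vd$ be a $\Cc$-valued pseudometric on $\HH$. An \emph{$\eta$-path for $d_k$} from $p$ to $q$ is a path from $p$ to $q$ all of whose points $w$ satisfy
\[
d_k(p,w)+d_k(w,q)\leq d_k(p,q)+\eta .
\]
We call $\vd$ a \emph{$\Cc$-length metric on $\HH$} if such a path exists for all $k,p,q$ and all $\eta>0$. If moreover $\vd$ is $\Gamma$-invariant, we call it a \emph{$\Cc$-length metric on $\Sigma$}. Its \emph{length function} $\vL_{\vd}\colon\Gamma\to\Cc$ has components
\[
L_{\vd,k}(\gamma):=\inf_{p\in\HH}d_k(p,\gamma p).
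\]
\end{Definition}

An infimum of concave sequences is concave, so $\vL_{\vd}$ does take values in $\Cc$. It is invariant under conjugation.

\begin{Example}\label{ex-paths}
Consider a $\Gamma$-invariant class of paths that connects any two points and is stable under restriction, concatenation and reversal. Suppose each path of the class has a length in $\Cc$ which is additive and $\Gamma$-invariant, and that reversal exchanges its components $\omega_k$ and $\omega_{n-k}$. Let $d_k(p,q)$ be the infimum of the $\omega_k$-lengths of the paths from $p$ to $q$. These are the components of a $\Cc$-length metric on $\Sigma$.

This covers $\Cc$-valued Finsler metrics, singular flat structures with charts in $\Aa$, measured laminations with weights in $\Cc$ (with closed leaves blown up to annuli), and structures glued from such pieces. It also covers spectral covers, for which one integrates the real parts of the $n$ eigenforms arranged in decreasing order.
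\end{Example}

\begin{Example}\label{ex-three}
Let $n=3$. A Hitchin representation $\rho$ preserves a properly convex open cone $C\subset\R^3$ with $\PP(C)/\Gamma\cong\Sigma$ \cite{CG}. Identify $\Sigmat$ with a level set in $C$ of the function $p\mapsto\int_{C^*}e^{-\phi(p)}d\phi$, and put
\[
d_1(p,q)=d_2(q,p):=\sup_{\phi\in C^*}\log\frac{\phi(q)}{\phi(p)} .
\]
This is a variant of the metric of Danciger and Stecker used in \cite{Re23}. Both components are additive along projective segments. On a tangent vector $v$ at $p$, they are the suprema of $\phi(v)$ and of $-\phi(v)$ on the convex planar set $\{\phi\in C^*:\phi(p)=1\}$. Since $\phi(v)$ vanishes at the centroid of this set, their ratio lies in $[\frac12,2]$. Hence $\vd$ is a $\Cc$-length metric. Using the axes and the extreme eigencovectors of the elements $\rho(\gamma)$, one finds $\vL_{\vd}=\vL_\rho$.
\end{Example}

\subsection{Almost minimal lines}
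By a \emph{line} we mean a path $\R\to\HH$, not necessarily injective, whose two ends converge to distinct points of $\partial\HH$. Two lines whose pairs of endpoints are linked have a common point. We denote by $\gamma^+$ and $\gamma^-$ the attracting and repelling fixed points of $\gamma\in\Gamma\setminus\{1\}$.

\begin{Lemma}\label{lem-lines}
Let $\vd$ be a $\Cc$-length metric on $\Sigma$. For all $\gamma\neq1$, all $k$ and all $\eta>0$, there is a line from $\gamma^-$ to $\gamma^+$ whose points $w$ satisfy $d_k(w,\gamma w)\leq L_{\vd,k}(\gamma)+\eta$.
\end{Lemma}

\begin{proof}
Take $p$ with $d_k(p,\gamma p)\leq L_{\vd,k}(\gamma)+\eta/2$, and an $\eta/2$-path from $p$ to $\gamma p$. On this path
\[
d_k(w,\gamma w)\leq d_k(w,\gamma p)+d_k(\gamma p,\gamma w)\leq d_k(p,\gamma p)+\eta/2 .
\]
Its translates under $\langle\gamma\rangle$ form the required line.
\end{proof}

\section{Length functions of Hitchin representations}\label{s-hitchin}

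\subsection{The compactification}
Let $\iota\colon\SL(2,\R)\to\SL(n,\R)$ be the irreducible representation, written in the monomial basis. We use the same letter for the induced map $\PGL(2,\R)\to\PGL(n,\R)$. A representation of $\Gamma$ is \emph{Hitchin} if it can be deformed to the composition of $\iota$ with the holonomy of a hyperbolic structure.

We denote by $\Cone\subset(\Cc)^\Gamma$ the closure, for pointwise convergence, of the set of positive multiples of the functions $\vL_\rho$ with $\rho$ Hitchin. Then $\HitWL=(\Cone\setminus\{0\})/\R_{>0}$. The length function of a Hitchin representation vanishes only at the identity \cite{La06}. So a non-zero element of $\Cone$ that vanishes at some $\gamma\neq1$ represents a boundary point.

\subsection{Total positivity}\label{ss-positivity}
A matrix is \emph{totally positive} if all its minors are positive, and \emph{totally non-negative} if they are all non-negative. Let $U$ be the group of upper triangular unipotent matrices. Let $U_{>0}\subset U$ be the open subset on which every minor that does not vanish identically on $U$ is positive. We put
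\[
n_\alpha:=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad
w_0:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and write $\iota(n_\alpha)=\exp(\alpha E)$. The matrix $E$ has positive entries just above the diagonal and zero entries elsewhere. We use the following classical facts \cite{An,Lu}.
\begin{itemize}
\item[(P1)] The product, in either order, of a totally positive matrix and an invertible totally non-negative matrix is totally positive.
\item[(P2)] A totally positive matrix has $n$ distinct positive eigenvalues.
\item[(P3)] If $M$ is totally positive, so is $\iota(w_0)^{-1}M^{-1}\iota(w_0)$.
\item[(P4)] We have $\exp(E)\in U_{>0}$, and $\iota$ sends matrices with positive entries to totally positive matrices.
\end{itemize}

By \cite{La06,FG}, a Hitchin representation $\rho$ admits an equivariant map $\xi=(\xi^1,\dots,\xi^{n-1})$ from $\partial\HH$ to complete flags, which sends $\gamma^+$ to the attracting flag of $\rho(\gamma)$ and is \emph{positive}. In particular, the images of four points in cyclic order, for either orientation, are in a suitable basis
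\begin{equation}\label{eq-quadruple}
(\xi_\infty,\ \xi_0,\ N\xi_0,\ NN'\xi_0)\qquad\text{with }N,N'\in U_{>0}.
\end{equation}
Here $\xi_\infty^k$ is spanned by the first $k$ basis vectors, and $\xi_0^k$ by the last $k$.

\subsection{Parallel axes}
The next lemma is a form of the positivity of cross ratios \cite{La07,MZ}. It will let us bound infinitely many lengths from below by a single one.

\begin{Lemma}\label{lem-parallel}
Suppose that $\gamma^-,\eta^-,\eta^+,\gamma^+$ are distinct and in cyclic order, for either orientation. Then $L_k(\gamma\eta)\geq L_k(\gamma)+L_k(\eta)$ for all $\vL\in\Cone$ and all $k$.
\end{Lemma}

\begin{proof}
We may assume $\vL=\vL_\rho$. The element $(\gamma\eta)^{-1}$ maps the arc from $\gamma^-$ to $\eta^-$ that avoids $\gamma^+$ into its interior. Hence the points
\[
\gamma^-,\quad(\gamma\eta)^-,\quad\eta^+,\quad\gamma\eta^+
\]
are in cyclic order. Let $v$ span $\Lambda^k\xi^k(\eta^+)$. Let $\phi$ and $\psi$ be the linear forms on $\Lambda^k\R^n$ given by exterior product with $\xi^{n-k}(\gamma^-)$ and with $\xi^{n-k}((\gamma\eta)^-)$. Omitting $\rho$ from the notation, we have
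\[
|\phi(\gamma v)|=e^{L_k(\gamma)}|\phi(v)|,\qquad
e^{L_k(\eta)}|\psi(\gamma v)|=|\psi(\gamma\eta v)|=e^{L_k(\gamma\eta)}|\psi(v)| .
\]
Therefore
\[
e^{L_k(\gamma\eta)-L_k(\gamma)-L_k(\eta)}
=\frac{|\phi(v)|\,|\psi(\gamma v)|}{|\phi(\gamma v)|\,|\psi(v)|}.
\]
In the basis of \eqref{eq-quadruple}, the right hand side is the upper right $k\times k$ minor of $NN'$ divided by that of $N$. This is at least $1$ by the Cauchy--Binet formula.
\end{proof}

\section{Twelve vectors that bound no disc}\label{s-obstruction}

No group appears in this section. We pose a boundary value problem for length metrics in \S\ref{ss-fillings}, choose boundary values in \S\ref{ss-quadrilateral}, and show in \S\ref{ss-obstruction} that it has no solution.

\subsection{Double chains and fillings}\label{ss-fillings}

\begin{Definition}
A \emph{double chain} is a sequence $(x^1,\dots,x^{12})$ of rational vectors of $\Aa$ such that $x^{i+1}-x^i\in\Aa^+$ for $1\leq i\leq5$, and $x^i-x^{i+1}\in\Aa^+$ for $7\leq i\leq11$.
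\end{Definition}

\begin{Definition}
An \emph{$\eps$-filling} of $(x^1,\dots,x^{12})$ is a $\Cc$-length metric $\vd$ on $\HH$, together with path connected subsets $T_1,\dots,T_{12}\subset\HH$, such that:
\begin{enumerate}
\item each $T_i$ contains a path converging to a point $\zeta_i\in\partial\HH$, and the points $\zeta_1,\dots,\zeta_{12}$ are distinct and in cyclic order;
\item $|d_k(T_i,T_j)-\omega_k(x^j-x^i)|\leq\eps$ for all $i,j,k$.
\end{enumerate}
\end{Definition}

This notion is unchanged if we translate all the $x^i$ by one vector, or apply to all of them one permutation of the coordinates.

\begin{Proposition}\label{prop-obstruction}
For every $n\geq6$ there are a double chain and $\eps_0>0$ such that the double chain has no $\eps_0$-filling.
\end{Proposition}

\subsection{The complete quadrilateral}\label{ss-quadrilateral}
Consider the six points
\[
P_1=(0,0),\ P_2=(3,0),\ P_3=(6,0),\ P_4=(0,3),\ P_5=(0,6),\ P_6=(2,2)
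\]
of Figure~\ref{fig-quad}. If $n>6$, choose in addition distinct rational points $P_7,\dots,P_n$ in the interior of the triangle $P_4P_5P_6$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.6]
\draw (0,0)--(6,0) (0,0)--(0,6) (3,0)--(0,6) (6,0)--(0,3);
\draw[dashed] (6,0)--(0,6) (3,0)--(0,3) (0,0)--(2,2);
\foreach \x/\y in {0/0,3/0,6/0,0/3,0/6,2/2} \fill (\x,\y) circle (3pt);
\node[below left] at (0,0) {$P_1$};
\node[below] at (3,0) {$P_2$};
\node[below] at (6,0) {$P_3$};
\node[left] at (0,3) {$P_4$};
\node[left] at (0,6) {$P_5$};
\node[above right] at (2,2) {$P_6$};
\end{tikzpicture}
\caption{The four sides and the three diagonals.}\label{fig-quad}
\end{figure}

The following table lists normal vectors $\nu_0,\dots,\nu_6$ to the seven lines of the figure. It also defines sets of indices $A_j,B_j,S_j$ and vectors $y^j\in\Aa$, where $(e_r)$ is the standard basis of $\R^n$.
{\small
\[
\begin{array}{c|c|c|c|c|c|c}
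j&\nu_j&(\langle P_r,\nu_j\rangle)_{r\leq6}&A_j&B_j&y^j&S_j\\ \hline
0&(0,-1)&0,0,0,-3,-6,-2&\emptyset&\{1,2,3\}&0&\\
1&(-1,0)&0,-3,-6,0,0,-2&\emptyset&\{1,4,5\}&e_5-e_4&\{5\}\\
2&(1,1)&0,3,6,3,6,4&\emptyset&\{3,5\}&0&\{3,5\}\\
3&(2,1)&0,6,12,3,6,6&\{3\}&\{2,5,6\}&e_6-e_5&\{2,3,6\}\\
4&(1,-1)&0,3,6,-3,-6,0&\{2,3\}&\{1,6\}&0&\{1,2,3,6\}\\
5&(-1,-2)&0,-3,-6,-6,-12,-6&\{1,2\}&\{3,4,6\}&e_4-e_6&\{1,2,4\}\\
6&(-1,-1)&0,-3,-6,-3,-6,-4&\{1\}&\{2,4\}&0&\{1,4\}
\end{array}
\]}
We say that a set $S$ is \emph{adapted to $j$} if $A_j\subset S\subset A_j\cup B_j$. The table shows the following.
\begin{itemize}
\item[(Q1)] The function $r\mapsto\langle P_r,\nu_j\rangle$ is constant on $B_j$, larger on $A_j$, and smaller at all other indices. This includes the indices $r>6$, since $\{4,5,6\}$ is disjoint from $A_j$ and not contained in $B_j$.
\item[(Q2)] For $1\leq j\leq6$, we have $A_j\subset B_0$ and $|B_j\cap B_0|=|S_j\setminus B_0|=1$. The coordinates of $y^j$ indexed by $B_0$ vanish.
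\item[(Q3)] For $1\leq j\leq 6$, the set $S_j$ is adapted to both $j$ and $j+1$, and $y^j_{S_j}-y^{j+1}_{S_j}=1$. Here the index $7$ is read as $1$.
\end{itemize}

Let $v\colon\R^2\to\Aa$ be the linear map $v(\nu):=(\langle P_r-\overline P,\nu\rangle)_r$, where $\overline P$ is the barycenter of $P_1,\dots,P_n$. Choose a rational basis $(\mu,\mu')$ of $\R^2$ such that $v(\mu)$ has pairwise distinct coordinates. By (Q1) no $\nu_j$ is parallel to $\mu$. We can therefore rescale each $\nu_j$ by a positive rational number so that it lies on one of the two lines $\pm\mu'+\R\mu$. This does not affect (Q1). For a small rational $\delta>0$ we set
\[
x^{j,\pm}:=\pm v(\nu_j)+\delta y^j\qquad(0\leq j\leq6).
\]
Since $x^{6,\pm}=x^{2,\mp}$, these are twelve vectors.

Six of the twelve points $\pm\nu_j$ lie on $\mu'+\R\mu$. We number them $1,\dots,6$ in the direction of $\mu$, and give the number $i+6$ to the opposite of the $i$-th. Let $x^1,\dots,x^{12}$ be the corresponding vectors $x^{j,\pm}$. The differences $x^{i+1}-x^i$ for $1\leq i\leq5$, and $x^i-x^{i+1}$ for $7\leq i\leq11$, are positive multiples of $v(\mu)$ up to $O(\delta)$. For small $\delta$ they lie in one open Weyl chamber, so $(x^i)$ becomes a double chain after a permutation of the coordinates. It remains to show that $(x^i)$ has no $\eps$-filling when $\delta$ is small and $\eps$ is small compared to $\delta$.

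\subsection{Proof of Proposition~\ref{prop-obstruction}}\label{ss-obstruction}
Suppose that $(\vd,T_1,\dots,T_{12})$ is an $\eps$-filling. In this subsection, implied constants depend only on $n$. We write $T_{j,\pm}$ for the set $T_i$ corresponding to $x^{j,\pm}$.

For $S\subset\{1,\dots,n\}$ we extend the values $x^i_S$ to $\HH$ by McShane's formula
\[
u_S(w):=\min_i\big(x^i_S+d_{|S|}(T_i,w)\big).
\]
The triangle inequality, and the bound $x^j_S-x^i_S\leq\omega_{|S|}(x^j-x^i)$, give
\begin{equation}\label{eq-potential}
u_S(w')-u_S(w)\leq d_{|S|}(w,w'),\qquad |u_S-x^i_S|\leq\eps\ \text{ on }T_i .
\end{equation}
Note that $u_\emptyset=0$.

For $0\leq j\leq6$ let $k_j:=|A_j|+1$. We have $x^{j,+}-x^{j,-}=2v(\nu_j)$, so we can choose $p_j\in T_{j,-}$ and $q_j\in T_{j,+}$ with
\[
d_{k_j}(p_j,q_j)\leq\omega_{k_j}(2v(\nu_j))+2\eps .
\]
We define the \emph{$j$-th wall} as
\[
W_j:=T_{j,-}\cup T_{j,+}\cup\{w: d_{k_j}(p_j,w)+d_{k_j}(w,q_j)\leq d_{k_j}(p_j,q_j)+6\eps\}.
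\]
The next lemma is where the Weyl chamber condition couples different weights.

\begin{Lemma}\label{lem-wall}
For every $w\in W_j$ there are $\kappa,\sigma\in\R$ such that, for all $S$ adapted to $j$,
\[
u_S(w)=\kappa+|S|\sigma+\delta y^j_S+O(\eps).
\]
\end{Lemma}

\begin{proof}
Let $\ell$ range over the integers from $|A_j|$ to $|A_j|+|B_j|$. Since $|B_j|\geq2$, the integer $k_j$ is an interior point of this range. Put $\Omega(\ell):=\omega_\ell(2v(\nu_j))$. By (Q1), the function $\Omega$ is affine on the range, and for $S$ adapted to $j$
\begin{equation}\label{eq-ends}
x^{j,\pm}_S=\pm\tfrac12\Omega(|S|)+\delta y^j_S .
\end{equation}
With \eqref{eq-potential}, this proves the lemma for $w\in T_{j,\pm}$.

For any other $w\in W_j$, consider
\[
G(\ell):=d_\ell(p_j,w)+d_\ell(w,q_j)-\Omega(\ell).
\]
This function is concave, it is at least $-\eps$, and $G(k_j)\leq8\eps$. As $k_j$ is an interior point, it follows that $G=O(\eps)$ on the whole range. The second differences of $\ell\mapsto d_\ell(p_j,w)$ and of $\ell\mapsto d_\ell(w,q_j)$ are non-positive, and their sum is $O(\eps)$. So $\ell\mapsto d_\ell(p_j,w)$ is affine on the range, up to $O(\eps)$.

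Now let $S$ be adapted to $j$, with $|S|=\ell$. We have
\[
u_S(w)-u_S(p_j)\leq d_\ell(p_j,w),\qquad u_S(q_j)-u_S(w)\leq d_\ell(w,q_j).
\]
The left hand sides add up to $\Omega(\ell)+O(\eps)$ by \eqref{eq-potential} and \eqref{eq-ends}, and so do the right hand sides. Both inequalities are therefore equalities up to $O(\eps)$. Hence
\[
u_S(w)=-\tfrac12\Omega(\ell)+d_\ell(p_j,w)+\delta y^j_S+O(\eps),
\]
which has the required form.
\end{proof}

We now put
\[
\tau:=u_{\{1\}},\qquad m_S:=u_S-|S|\tau .
\]

\begin{Lemma}\label{lem-crossing}
Let $1\leq j\leq6$ and $w\in W_0\cap W_j$. Then $m_S(w)=\delta y^j_S+O(\eps)$ for every $S$ adapted to $j$.
\end{Lemma}

\begin{proof}
Since $u_\emptyset=0$ and $y^0=0$, Lemma~\ref{lem-wall} for $W_0$ gives $u_S(w)=|S|\tau(w)+O(\eps)$ for all $S\subset B_0$. By (Q2), the sets $A_j$ and $A_j\cup(B_j\cap B_0)$ are contained in $B_0$, are adapted to $j$, and have consecutive cardinalities. Moreover $y^j_S=0$ for both. So the numbers given by Lemma~\ref{lem-wall} for $W_j$ satisfy $\kappa=O(\eps)$ and $\sigma=\tau(w)+O(\eps)$.
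\end{proof}

\begin{Lemma}\label{lem-separate}
If $\delta$ and $\eps$ are small enough, then every path from $p_0$ to $q_0$ meets each of the walls $W_1,\dots,W_6$.
\end{Lemma}

\begin{proof}
Extend the path inside $T_{0,-}$ and $T_{0,+}$ to a line with endpoints of the form $\zeta_i,\zeta_{i+6}$. Since $\vd$ is a length metric, $W_j$ contains a path from $p_j$ to $q_j$. Hence it contains a line with endpoints $\zeta_{i'},\zeta_{i'+6}$, where $i'\neq i$. The two pairs are linked, so the two lines meet.

It remains to see that $W_j$ is disjoint from $T_{0,\pm}$. At a common point, Lemma~\ref{lem-crossing} would give $|m_{S_j}|\leq\delta+O(\eps)$. On the other hand, let $r$ be the element of $S_j\setminus B_0$. By \eqref{eq-potential}, on $T_{0,\pm}$ we have
\[
m_{S_j}=\pm\langle P_r-P_1,\nu_0\rangle+O(\eps).
\]
The first term is non-zero and does not depend on $\delta$ or $\eps$.
\end{proof}

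\begin{proof}[End of the proof of Proposition~\ref{prop-obstruction}]
We build a finite sequence of points, starting from $(p_0,q_0)$. At step $j=1,\dots,6$, we join consecutive points of the current sequence by $\eps$-paths for $d_1$. By Lemma~\ref{lem-separate}, one of these paths contains a point $w_j\in W_j$, and we insert $w_j$ between the two endpoints of that path. This increases the sum of the consecutive $d_1$-distances by at most $\eps$.

We end with a sequence $p_0=z_0,z_1,\dots,z_7=q_0$, whose interior terms are $w_1,\dots,w_6$ in some order, and such that
\[
\sum_{l=0}^6d_1(z_l,z_{l+1})\leq d_1(p_0,q_0)+6\eps\leq\tau(q_0)-\tau(p_0)+O(\eps).
\]
The first inequality shows that all the $w_j$ belong to $W_0$, since $k_0=1$. By \eqref{eq-potential}, each term of the sum is at least $\tau(z_{l+1})-\tau(z_l)$. So, whenever $w$ precedes $w'$ in the sequence,
\[
d_1(w,w')\leq\tau(w')-\tau(w)+O(\eps).
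\]
Together with \eqref{eq-potential} and \eqref{eq-compare}, this gives for every $S$
\begin{equation}\label{eq-monotone}
m_S(w')-m_S(w)\leq|S|\big(d_1(w,w')-\tau(w')+\tau(w)\big)\leq O(\eps).
\end{equation}

On the other hand, Lemma~\ref{lem-crossing} and (Q3) give
\[
m_{S_j}(w_j)-m_{S_j}(w_{j+1})=\delta+O(\eps)\qquad(1\leq j\leq6,\ w_7:=w_1).
\]
If $\eps$ is small compared to $\delta$, then \eqref{eq-monotone} shows that $w_{j+1}$ cannot precede $w_j$. So $w_1$ precedes $w_2$, which precedes $w_3$, and so on, and $w_6$ precedes $w_1$. This is a contradiction.
\end{proof}

\begin{Remark}
For $\delta=0$ the plane $v(\R^2)$ provides a filling, in which the seven walls pass through the origin. The vectors $y^j$ prescribe incompatible ways of pulling this multiple point apart.
\end{Remark}

\section{The boundary point associated to a double chain}\label{s-degeneration}

In this section $g\geq14$ and $(x^1,\dots,x^{12})$ is any double chain. After a translation we may assume $x^1\in\Aa^+$, and we put $x^0:=0$. We choose a Schottky subgroup of $\Gamma$ in \S\ref{ss-schottky}, deform it in \S\ref{ss-deformation}, and estimate the limiting lengths in \S\ref{ss-limit}.

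\subsection{A Schottky subgroup}\label{ss-schottky}
We identify $\partial\HH$ with $\R\cup\{\infty\}$. For closed arcs $I,J$, we write $\gamma\colon I\pp J$ if $\gamma$ maps the complement of $I$ into $J$. If $I$ and $J$ are disjoint, this implies $\gamma^-\in I$ and $\gamma^+\in J$.

Let $R$ be a large number, which will depend only on $n$, and set
\[
J_i:=[R^i,2R^i]\quad(0\leq i\leq6),\qquad J_i:=-J_{13-i}\quad(7\leq i\leq12).
\]
These thirteen arcs are disjoint and in cyclic order. Let $F$ be the free group on $a,b,\gamma_1,\dots,\gamma_{g-2}$. For each letter $s$, that is, each generator or inverse of a generator, choose a compact interval $I_s$. We require that:
\begin{itemize}
\item the intervals $I_s$ are pairwise disjoint;
\item $I_{\gamma_i}=J_i$ for $1\leq i\leq12$;
\item all other intervals lie in $J_0$, the first four from the left being $I_a,I_b,I_{a^{-1}},I_{b^{-1}}$.
\end{itemize}
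Choose $f_s\in\SL(2,\R)$ mapping $[0,\infty]$ onto $I_s$. Then $f_sw_0$ maps $(0,\infty)$ onto the complement of $I_s$. We let the letter $s$ act by $f_s(f_{s^{-1}}w_0)^{-1}\in\PSL(2,\R)$, so that $s\colon I_{s^{-1}}\pp I_s$.

This makes $F$ a Schottky group. Its convex core has Euler characteristic $1-g$, so the double of the core is a closed hyperbolic surface of genus $g$. We identify this double with $\Sigma$, and thus have $F<\Gamma<\PSL(2,\R)$. For distinct $i,j\in\{1,\dots,12\}$ we write $\gamma_{ij}:=\gamma_i^{-1}\gamma_j$.

The subgroup $\langle a,b\rangle$ uniformizes a one-holed torus. Let $K_3$ be a closed arc that is disjoint from $I_{a^{\pm1}}$ and $I_{b^{\pm1}}$ and contains all the other $I_s$. It lies in a complementary interval of the limit set of $\langle a,b\rangle$, whose endpoints are the fixed points of a boundary element $c_0\in\langle a,b\rangle$. We can therefore choose closed arcs $K_0,K_1,K_2$ whose interiors contain respectively $c_0^-$, the four points $a^\pm,b^\pm$, and $c_0^+$, in such a way that $K_0,K_1,K_2,K_3$ are disjoint and in cyclic order.

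Fix a large integer $m$, and put $c:=c_0^m$ and $H:=\langle a^m,b^m\rangle$. By ping-pong,
\begin{equation}\label{eq-pingpong}
c\colon K_0\pp K_2,\qquad h\colon K_1\pp K_1\ \ (h\in H\setminus\{1\}),\qquad\gamma_{ij}\colon K_3\pp K_3 .
\end{equation}
Moreover, the fixed points of $\beta_{ij}:=b^m\gamma_{ij}b^m$ are close to $b^\pm$, so they are linked with $a^\pm$.

\begin{Lemma}\label{lem-lower}
For all $\vL\in\Cone$ and all $h,h'\in H\setminus\{1\}$,
\[
L_k(h^{-1}\gamma_{ij}h'c^3)\geq L_k(\gamma_{ij}c).
\]
\end{Lemma}

\begin{proof}
The element on the left is conjugate to $(c^2h^{-1}\gamma_{ij})(h'c)$. By \eqref{eq-pingpong} we have $c^2h^{-1}\gamma_{ij}\colon K_3\pp K_2$ and $h'c\colon K_0\pp K_1$. So, by Lemma~\ref{lem-parallel}, its length is at least $L_k(c^2h^{-1}\gamma_{ij})$. In turn, $c^2h^{-1}\gamma_{ij}$ is conjugate to $(\gamma_{ij}c)(ch^{-1})$, where $\gamma_{ij}c\colon K_0\pp K_3$ and $ch^{-1}\colon K_1\pp K_2$. We apply Lemma~\ref{lem-parallel} once more.
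\end{proof}

\subsection{A path of Hitchin representations}\label{ss-deformation}
For $t\geq1$ and $x\in\Aa$, write $t^x:=\diag(t^{x_1},\dots,t^{x_n})$. For a letter $s$ with $I_s\subset J_i$, put $D_s:=t^{x^i}$. We define $\rho_t\colon F\to\PSL(n,\R)$ by
\[
\rho_t(s):=D_s\,\iota(s)\,D_{s^{-1}}^{-1}.
\]
Thus $\rho_t(\gamma_i)=t^{x^i}\iota(\gamma_i)$ for $1\leq i\leq12$, while $\rho_t$ agrees with $\iota$ on the other generators. We check by hand that these are positive Schottky groups, in the spirit of \cite{BT}.

\begin{Lemma}\label{lem-loxodromic}
If $R$ is large enough, then for all $t\geq1$ and all $\gamma\in F\setminus\{1\}$, the eigenvalues of $\rho_t(\gamma)$ are real and have pairwise distinct moduli.
\end{Lemma}

\begin{proof}
For distinct letters $s,s'$ let
\[
M_{s,s'}:=\iota(f_sw_0)^{-1}\,D_s^{-1}D_{s'}\,\iota(f_{s'}).
\]
The image of a cyclically reduced word $s_1\cdots s_l$ is conjugate, up to sign, to $M_{s_1^{-1},s_2}\cdots M_{s_l^{-1},s_1}$. By (P1) and (P2), it suffices to show that each $M_{s,s'}$ is totally positive up to sign.

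An element of $\SL(2,\R)$ that maps $[0,\infty]$ into $(0,\infty)$ has positive entries up to sign. So (P4) settles the case where $I_s$ and $I_{s'}$ both lie in $J_0$. Next, we have $M_{s',s}=\pm\iota(w_0)^{-1}M_{s,s'}^{-1}\iota(w_0)$. By (P3) we may thus assume that $I_s\subset J_i$ and $I_{s'}\subset J_j$, with $J_i$ to the left of $J_j$ in $\R$.

For real numbers $\alpha\leq\beta$ lying strictly between $J_i$ and $J_j$, we can write
\[
M_{s,s'}=\iota\big((f_sw_0)^{-1}n_\alpha\big)\cdot N\cdot\iota\big(n_\beta^{-1}f_{s'}\big),
\]
where $N:=\exp(-\alpha E)\,D\exp(\beta E)$ and $D:=t^{x^j-x^i}$. The outer factors are totally positive up to sign, because $[\alpha,\infty]$ is disjoint from $I_s$ and $I_{s'}\subset(\beta,\infty)$. By (P1), it remains to choose $\alpha,\beta$ so that $N$ is totally non-negative.

If $J_i$ and $J_j$ lie on opposite sides of $0$, we take $\alpha=\beta=0$.

If both lie on the positive side, we take $\alpha=3R^i$ and $\beta=R^j/2$. Then
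\[
N=D\cdot\exp(-\alpha D^{-1}ED)\exp(\beta E).
\]
Since $x^j-x^i\in\Aa^+$, the entries of $D^{-1}ED$ are at most those of $E$. After conjugation by a positive diagonal matrix, the product of the two exponentials becomes $\exp(-E')\exp(E)$, with $0\leq E'\leq\frac6RE$ entrywise. As $U_{>0}$ is open in $U$ and contains $\exp(E)$, this product lies in $U_{>0}$ once $R$ is large in terms of $n$.

If both lie on the negative side, we take the mirror images of the previous choices, so that $|\beta|\leq\frac6R|\alpha|$. Now $x^i-x^j\in\Aa^+$, and the same argument applies to
\[
N=\exp(|\alpha|E)\exp(-|\beta|DED^{-1})\cdot D.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop-hitchin}
Each $\rho_t$ extends to a Hitchin representation of $\Gamma$, in such a way that $\vL_{\rho_t}/\log t$ converges, as $t\to\infty$, to some $\vL^\infty\in\Cone$.
\end{Proposition}

\begin{proof}
We use the doubling construction of Labourie--McShane \cite{LM}. Let $\theta$ range over elements of $F$ representing the boundary components of the convex core, and let $r_\theta$ be the reflection in the axis of $\theta$. The group $\Gamma$ is the orientation preserving subgroup of
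\[
\widehat F=\langle F,\ r_\theta\mid r_\theta^2=1,\ r_\theta\theta=\theta r_\theta\rangle<\PGL(2,\R).
\]
By Lemma~\ref{lem-loxodromic}, the eigenlines of $\rho_t(\theta)$ are ordered by the moduli of the eigenvalues. Let $\rho_t(r_\theta)\in\PGL(n,\R)$ act on them by alternating signs. This extends $\rho_t$ to $\widehat F$, continuously in $t$, and for $t=1$ the extension is $\iota$. Hence the restriction to $\Gamma$ is Hitchin for every $t$.

The $x^i$ are rational, so the construction is semialgebraic in $t$. For $\gamma\in\Gamma$, the moduli of the eigenvalues of $\rho_t(\gamma)$ are then positive semialgebraic functions of $t$. Each is asymptotic to a constant times a power of $t$, which gives the convergence.
\end{proof}

\subsection{The limiting length function}\label{ss-limit}

\begin{Lemma}\label{lem-limit}
We have $\vL^\infty(a)=\vL^\infty(b)=0$, and for all $k$ and all distinct $i,j\in\{1,\dots,12\}$,
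\[
L^\infty_k(\beta_{ij})\leq\omega_k(x^j-x^i)\leq L^\infty_k(\gamma_{ij}c).
\]
In particular $\vL^\infty$ represents a boundary point of $\HitWL$.
\end{Lemma}

\begin{proof}
The restriction of $\rho_t$ to $\langle a,b\rangle$ does not depend on $t$, and
\[
\rho_t(\gamma_{ij})=\iota(\gamma_i)^{-1}\,t^{x}\,\iota(\gamma_j),\qquad x:=x^j-x^i .
\]
As $\Lambda^kt^x$ has norm $t^{\omega_k(x)}$, this gives the first assertion and the first inequality.

The element $\rho_t(\gamma_{ij}c)$ is conjugate to $t^x\iota(M)$, where $M\in\SL(2,\R)$ is a lift of $\gamma_jc\gamma_i^{-1}$. Note that $M\colon J_i\pp J_j$. The trace of $\Lambda^k(t^x\iota(M))$ is
\[
\sum_{|S|=k}t^{x_S}\Delta_S,
\]
where $\Delta_S$ is the principal minor of $\iota(M)$ indexed by $S$. For the second inequality it suffices to show that the coefficient of $t^{\omega_k(x)}$ in this sum is not zero.

Suppose that $J_i$ and $J_j$ lie on opposite sides of $0$. Then $M$, or its conjugate by $\diag(1,-1)$, maps $[0,\infty]$ into $(0,\infty)$. By (P4), the $\Delta_S$ are all non-zero and of the same sign.

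Suppose that they lie on the same side. Then $\pm x\in\Aa^+$, so the maximum of $x_S$ is attained at a single set $S$, consisting of the first $k$ or of the last $k$ indices. The corresponding minor is the $k(n-k)$-th power of a diagonal entry of $M$. Both diagonal entries are non-zero, since $M$ maps $0$ and $\infty$ into $J_j$.
\end{proof}

\section{From length metrics to fillings}\label{s-proof}

We keep the notation of \S\ref{s-degeneration}. Let $\Phi\subset\Gamma$ be the finite set consisting of $a$, $b$, and the elements $\beta_{ij}$ and $\gamma_{ij}c$. For $0<\eps<1$ let
\[
\mathcal V_\eps:=\{\vL\in\Cone\setminus\{0\}:\ |L_k(\gamma)-L_k^\infty(\gamma)|<\eps\ \text{ for all }\gamma\in\Phi\text{ and all }k\}.
\]

\begin{Proposition}\label{prop-filling}
There is a constant $C$, independent of $\eps$, with the following property. If $\vL\in\mathcal V_\eps$, and $\vd$ is a $\Cc$-length metric on $\Sigma$ with $\vL\leq\vL_{\vd}\leq(1+\eps)\vL$, then the double chain has a $C\eps$-filling.
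\end{Proposition}

\begin{proof}
Implied constants may depend on all the choices made in \S\ref{s-degeneration}, but not on $\eps$, $\vL$ or $\vd$. The hypothesis gives
\begin{equation}\label{eq-upper}
L_{\vd,k}(\gamma)\leq L^\infty_k(\gamma)+O(\eps)\qquad(\gamma\in\Phi).
\end{equation}
We call two points \emph{close} if all their distances $d_k$, in both directions, are $O(\eps)$. By \eqref{eq-compare} it is enough to check this for $d_1$ in one direction.

We first construct the sets $T_i$. Apply Lemma~\ref{lem-lines} to $a$ and to $b$, with $k=1$ and $\eta=\eps$. The two lines have linked endpoints, so they meet at a point $z$. By \eqref{eq-upper} and Lemma~\ref{lem-limit}, the point $z$ is close to $az$ and to $bz$. It is therefore also close to $a^mz$, $b^mz$ and $c^3z$.

Choose $\eps$-paths for $d_1$ from $z$ to $a^mz$ and from $z$ to $b^mz$, and let $T$ be the union of their translates under $H$. The set $T$ is path connected and $H$-invariant, and it contains a line from $a^-$ to $a^+$. Each point of $T$ is close to both endpoints of a translate containing it. In particular it is close to a point $hz$ with $h\in H\setminus\{1\}$. We set
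\[
T_i:=\gamma_iT,\qquad\zeta_i:=\gamma_ia^+\in J_i\qquad(1\leq i\leq12).
\]
The points $\zeta_i$ are distinct and in cyclic order. It remains to estimate $d_k(T_i,T_j)$ for $i\neq j$.

We prove the lower bound. Points $w\in T_i$ and $w'\in T_j$ are close to points $\gamma_ihz$ and $\gamma_jh'c^3z$ respectively, with $h,h'\in H\setminus\{1\}$. Using in turn $\vL_{\vd}\geq\vL$, Lemma~\ref{lem-lower} and Lemma~\ref{lem-limit}, we get
\begin{align*}
d_k(w,w')&\geq d_k(z,h^{-1}\gamma_{ij}h'c^3z)-O(\eps)\\
&\geq L_k(h^{-1}\gamma_{ij}h'c^3)-O(\eps)\\
&\geq L_k(\gamma_{ij}c)-O(\eps)\\
&\geq\omega_k(x^j-x^i)-O(\eps).
\end{align*}

We conclude with the upper bound. Apply Lemma~\ref{lem-lines} to $\beta_{ij}$ and $k$, with $\eta=\eps$. The endpoints of the resulting line are linked with $a^\pm$, so the line contains a point $w\in T$. By \eqref{eq-upper} and Lemma~\ref{lem-limit},
\[
d_k(w,\beta_{ij}w)\leq\omega_k(x^j-x^i)+O(\eps).
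\]
The element $\gamma_ib^{-m}$ sends $w$ to a point of $T_i$, and sends $\beta_{ij}w$ to $\gamma_jb^mw\in T_j$. Hence $d_k(T_i,T_j)\leq\omega_k(x^j-x^i)+O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take the double chain and the number $\eps_0$ given by Proposition~\ref{prop-obstruction}, and apply to this chain the construction of \S\ref{s-degeneration}. Choose $\eps\in(0,1)$ with $C\eps\leq\eps_0$, and let $\mathcal U$ be the image of $\mathcal V_\eps$ in $\HitWL$. This is an open set containing the boundary point $[\vL^\infty]$. Suppose that a length metric as in the theorem exists for some representative of a point of $\mathcal U$. Rescaling both, we may assume that the representative lies in $\mathcal V_\eps$. Proposition~\ref{prop-filling} then gives an $\eps_0$-filling, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
To each path in $\Sigmat$ with rectifiable image, assign the $\Cc$-valued length of its image. By Example~\ref{ex-paths} this defines a $\Cc$-length metric $\vd$ on $\Sigma$. Let $\vd_X$ be the $\Cc$-valued distance of $X$. For every $x\in X$, the triangle inequality gives
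\[
\vL(\gamma)=\lim_{l\to\infty}\tfrac1l\,\vd_X(x,\gamma^lx)\leq\vd_X(x,\gamma x).
\]
Hence $\vL\leq\vL_{\vd}$. By Theorem~\ref{thm-main}, there are $\gamma$ and $k$ with $L_{\vd,k}(\gamma)>(1+\eps)L_k(\gamma)$.
\end{proof}

\begin{thebibliography}{BIPP19}

\bibitem[An]{An} T.~Ando, \emph{Totally positive matrices}, Linear Algebra Appl. \textbf{90} (1987).

\bibitem[BFRR]{BFRR} O.~Bodini, T.~Fernique, M.~Rao and E.~R\'emila, \emph{Distances on rhombus tilings}, arXiv:0911.2804.

\bibitem[BT]{BT} J.-P.~Burelle and N.~Treib, \emph{Schottky presentations of positive representations}, Math. Ann. \textbf{382} (2022).

\bibitem[BIPP19]{BIPP19} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, arXiv:1902.07680.

\bibitem[BIPP21]{BIPP} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti, \emph{Weyl chamber length compactification of the $\PSL(2,\R)\times\PSL(2,\R)$ maximal character variety}, arXiv:2112.13624.

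\bibitem[CG]{CG} S.~Choi and W.~M.~Goldman, \emph{Convex real projective structures on closed surfaces are closed}, Proc. Amer. Math. Soc. \textbf{118} (1993).

\bibitem[DLR]{DLR} M.~Duchin, C.~J.~Leininger and K.~Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. \textbf{182} (2010).

\bibitem[FW]{FW} S.~Felsner and H.~Weil, \emph{A theorem on higher Bruhat orders}, Discrete Comput. Geom. \textbf{23} (2000).

\bibitem[FG]{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006).

\bibitem[La06]{La06} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006).

\bibitem[La07]{La07} F.~Labourie, \emph{Cross ratios, surface groups, $\PSL(n,\R)$ and diffeomorphisms of the circle}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{106} (2007).

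\bibitem[LM]{LM} F.~Labourie and G.~McShane, \emph{Cross ratios and identities for higher Teichm\"uller--Thurston theory}, Duke Math. J. \textbf{149} (2009).

\bibitem[Le]{Le} I.~Le, \emph{Higher laminations and affine buildings}, arXiv:1209.0812.

\bibitem[LTW]{LTW} J.~Loftin, A.~Tamburelli and M.~Wolf, \emph{Limits of cubic differentials and buildings}, arXiv:2208.07532.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. \textbf{123}, Birkh\"auser, 1994.

\bibitem[MOT]{MOT} G.~Martone, C.~Ouyang and A.~Tamburelli, \emph{A closed ball compactification of a maximal component via cores of trees}, arXiv:2110.06106.

\bibitem[MZ]{MZ} G.~Martone and T.~Zhang, \emph{Positively ratioed representations}, arXiv:1609.01245.

\bibitem[Pa12]{Pa12} A.~Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de type fini}, Math. Z. \textbf{272} (2012).

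\bibitem[Pa15]{Pa15} A.~Parreau, \emph{Invariant subspaces for some surface groups acting on $A_2$-Euclidean buildings}, arXiv:1504.03775.

\bibitem[PS]{PS} B.~Pozzetti and J.~Shi, \emph{Finsler metrics on $1/n$-translation structures on surfaces}, arXiv:2604.02243.

\bibitem[Re23]{Re23} C.~Reid, \emph{Limits of convex projective surfaces and Finsler metrics}, preprint, 2023.

\bibitem[Re25]{Re25} C.~Reid, \emph{Boundary currents of Hitchin components}, arXiv:2504.12294.

\end{thebibliography}

\end{document}
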